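\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newcommand{\refset}{\noindent \hangindent=10pt \hangafter=1}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\head}[1]{\par\vspace{0.4cm}\noindent #1\ }
\begin{document}
\begin{center}
{\Large Nearly Minimax Bayesian Prediction and} \\
{\Large Latent Information Priors on General Sample Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Summary}
\end{center}

Prediction from observed data under Kullback-Leibler risk is studied for an arbitrary family of joint distributions on standard Borel spaces. Suppose only that the distributions of the data are dominated. Then every predictive distribution is matched, up to an arbitrarily small error that is uniform in the parameter, by a Bayesian predictive distribution based on a proper discrete prior. Every admissible minimax predictive distribution of bounded risk is a total variation limit of nearly minimax Bayesian ones, and the priors can be made to converge to any given latent information prior. If the conditional mutual information of a prior is $\delta$ below its supremum, then moving a fraction $t$ of its mass brings the maximum risk within $\min\{\log(1/t),(1-t)\delta/(2t)\}+\ep$ of the minimax risk, for any $\ep>0$. Both terms of the minimum are sharp for every $t$, even in finite models. Without domination the minimax identity is false, both for compact models and for independent identically distributed observations. All possible pairs of maximin and minimax values of compact models are determined.

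\section{\normalsize Introduction}

Let the data $x$ and the future observable $y$ take values in standard Borel spaces $\X$ and $\Y$. A model is a nonempty set $\Theta$ of probability measures $P_\theta$ on $\X\times\Y$, with the $\sigma$-field generated by the maps $\theta\mapsto P_\theta(A)$. The marginal distribution of $x$ is denoted by $\mu_\theta$. A predictive distribution is a Borel Markov kernel $q(\dd y;x)$, and its risk is
\[
R(\theta,q):=D(P_\theta\,\|\,\mu_\theta\otimes q),
\]
where $D$ is the Kullback-Leibler divergence. We call $q$ admissible if no $q'$ satisfies $R(\cdot,q')\le R(\cdot,q)$ with strict inequality somewhere.

For a finite measure $w$ on $\Theta$, put $P_w:=\int P_\theta\,\dd w$ and $\mu_w:=\int\mu_\theta\,\dd w$. Priors are always probability measures, and a prior is discrete if it is carried by a countable set. The Bayesian predictive distribution $p_\pi$ is defined, up to a $\mu_\pi$-null set, by $P_\pi=\mu_\pi\otimes p_\pi$. Its Bayes risk $I(\pi):=\int R(\theta,p_\pi)\,\dd\pi$ is the conditional mutual information of $\theta$ and $y$ given $x$. Put
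\[
C:=\sup_\pi I(\pi),\qquad V:=\inf_q\sup_\theta R(\theta,q).
\]
A prior with $I(\pi)=C$ is called a latent information prior.

Komaki (2011) introduced these priors and proved two theorems for finite $\X$ and $\Y$ and compact $\Theta$. First, every predictive distribution is matched or improved by a limit of Bayesian ones. Second, one such limit is minimax, with priors converging to some latent information prior. He suggested that this should extend to general compact models under regularity conditions. Bondaschi and Gastpar (2026) prove $V=C$ for an arbitrary parameter space, again with finite $\X$ and $\Y$. When there are no data, $V=C$ is due to Gallager (1979) and Davisson and Leon-Garcia (1980) for finite $\Y$. Haussler (1997) extended it to Polish $\Y$ and found a minimax distribution in the closure of the Bayes mixtures.

We treat all models in which $\{\mu_\theta\}$ is dominated. In this setting the bare identity $V=C$ and the existence of admissible rules follow from the compactness method of Wald (1950) and Le Cam (1955); we include short proofs. That method represents admissible rules as weak limits of Bayes rules, as in Brown, George, and Xu (2008) for normal prediction. It gives no upper bound on the risks of the approximating rules, and in fact a nearly least favorable prior can have a Bayes rule of infinite maximum risk.

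Our main results supply such bounds, uniformly in $\theta$ and with sharp constants. They also give convergence in total variation, to every admissible minimax rule and from every latent information prior. The starting point is Komaki's idea of minimizing a divergence over mixtures of a fixed prior and a free prior; mixtures of this kind go back to Hodges and Lehmann (1952). A minimizer need not exist here, and we use the variational principle of Ekeland (1974) instead. Ryabko (2018) has a related uniform comparison for sequences on a finite alphabet. There one discrete prior serves all horizons $n$, at a cost of order $\log n$.

We then ask whether $V=C$ holds with no hypothesis, as it does in Haussler's theorem. It does not. Blackwell and Ramamoorthi (1982), using Blackwell (1980), gave a noncompact testing problem in which every prior, but no single Borel test, achieves zero error. We adapt Blackwell's construction to obtain compact models with $C$ arbitrarily small and $V=\infty$, and a sampling model with $C=0$ and $V=\infty$ at all sample sizes.

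Section 2 contains the complete class theorem and section 3 the minimax theorem. Section 4 deals with models that need not be dominated, and section 5 is a short discussion.

\section{\normalsize Uniform approximation by Bayesian predictive distributions}

In sections 2 and 3 we impose a single condition.

\head{Assumption 1.} All $\mu_\theta$ are absolutely continuous with respect to one $\sigma$-finite measure.

\vspace{0.4cm}
Call a prior $\pi$ dominating if $\mu_\theta\ll\mu_\pi$ for every $\theta$. The risk of $p_\pi$ then does not depend on its version. By Halmos and Savage (1949), a dominated family is dominated by a countable mixture of its members. We therefore fix a discrete dominating prior $\sigma$ and put $\lambda:=\mu_\sigma$.

Assumption 1 is necessary for unambiguous risk bounds on Bayesian predictive distributions. Suppose that $\mu_\pi(A)=0<\mu_\theta(A)$ and that $y_1\neq y_2$ are points of $\Y$. One of the versions of $p_\pi$ equal to $\delta_{y_1}$ or to $\delta_{y_2}$ on $A$ has infinite risk at $\theta$.

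We recall some facts that hold without Assumption 1. On a Polish space,
\begin{equation}\label{dv}
D(P\|Q)=\sup_g\Bigl\{\int g\,\dd P-\log\int e^g\,\dd Q\Bigr\},
\end{equation}
where $g$ ranges over bounded continuous functions, and $D$ is jointly convex and weakly lower semicontinuous (Dupuis and Ellis, 1997, section 1.4). Hence
\[
D_q(w):=D(P_w\,\|\,\mu_w\otimes q)
\]
is a convex, positively homogeneous, and thus subadditive function of the finite measure $w$. The usual decomposition of the Bayes risk (Aitchison, 1975) is
\begin{equation}\label{dec}
\int R(\theta,q)\,\dd\pi(\theta)=I(\pi)+D_q(\pi).
\end{equation}
It shows that $I$ is concave and that $C\le V$.

Put $\Theta^q:=\{\theta\mid R(\theta,q)<\infty\}$. If $\theta\in\Theta^q$ and $f$ is the density of the absolutely continuous part of $\mu_\theta\otimes q'$ with respect to $\mu_\theta\otimes q$, then
\begin{equation}\label{change}
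R(\theta,q')=R(\theta,q)-\int\log f\,\dd P_\theta .
\end{equation}
In particular, for a constant $c>0$ and a prior $\pi$,
\begin{equation}\label{mono}
q'\ge cq\ \Longrightarrow\ R(\theta,q')\le R(\theta,q)-\log c,\quad D_{q'}(\pi)\le D_q(\pi)-\log c .
\end{equation}
The total variation norm is denoted by $\|\cdot\|$. Theorem 1 rests on four lemmas.

\head{Lemma 1.} Identify predictive distributions that agree $\lambda$-a.e. They form a compact metrizable space on which every $R(\theta,\cdot)$ is lower semicontinuous. For every $q$ there is an admissible $q^*$ with $R(\cdot,q^*)\le R(\cdot,q)$.

\head{Proof.} Give $\X$ and $\Y$ compact metric topologies generating their $\sigma$-fields. The measures $\lambda\otimes q$ are exactly the probability measures with first marginal $\lambda$, so they form a weakly compact set. The map $\lambda\otimes q\mapsto\mu_\theta\otimes q$ is weakly continuous, because $\dd\mu_\theta/\dd\lambda$ is an $L^1(\lambda)$-limit of continuous functions. Hence $R(\theta,\cdot)$ is lower semicontinuous. The sets $\{q'\mid R(\cdot,q')\le R(\cdot,q)\}$ are thus compact. Every chain in the risk order therefore has a lower bound, and Zorn's lemma applies. \qed

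\head{Lemma 2.} Let $\psi(a):=a\log a-a+1$. If $0\le s\le1$, $a\ge0$, and $f\ge sa$, then, with $0\log0=0$,
\[
(sa-f)\log f+(1-s)(f-1)\le \tfrac12\, s\,\psi(a).
\]

\head{Proof.} The case $f=0$ is clear. For $f>0$ both sides are affine in $s$, so it is enough to check $s=0$ and $s=\min\{1,f/a\}$. At $s=0$ the left side is $-\psi(f)\le0$.

Let $f<a$ and $s=f/a$. The left side divided by $s$ is $(a-f)(f-1)/f$, which is nonpositive if $f\le1$. If $f>1$, then $a>1$ and
\[
(a-f)(f-1)/f=a+1-f-a/f\le(\sqrt a-1)^2\le\psi(a)/2 .
\]
The last step holds because $\psi(z^2)-2(z-1)^2$ vanishes at $z=1$ and has derivative $4\psi(z)\ge0$.

Let $a\le f$ and $s=1$. The left side is $(a-f)\log f$, which is nonpositive if $f\ge1$. If $f<1$, Young's inequality $a\log f^2\le\psi(a)+f^2-1$ gives
\[
(a-f)\log f\le\psi(a)/2+\{(f^2-1)/2-f\log f\}.
\]
The term in braces vanishes at $f=1$ and has derivative $f-1-\log f\ge0$, so it is nonpositive. \qed

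\head{Lemma 3.} Let $0<t\le1$, let $\rho$ be a measure of mass $1-t$ on $\Theta$, and let $\nu$ be a prior. Suppose that $w:=\rho+t\nu$ is dominating and that $D_q(\rho)$ and $D_q(w)$ are finite. If $\theta\in\Theta^q$ and $\eta\ge0$ satisfy
\begin{equation}\label{almost}
D_q(w+ut(\delta_\theta-\nu))\ge D_q(w)-ut\eta\qquad(0\le u\le1),
\end{equation}
then
\[
R(\theta,p_w)\le R(\theta,q)+\min\Bigl\{\log\frac1t,\ \frac{D_q(\rho)}{2t}\Bigr\}+\eta .
\]

\head{Proof.} Put $Q:=\mu_w\otimes q$ and $f:=\dd P_w/\dd Q$. Then $p_w=fq$, and $\int f(x,y)\,q(\dd y;x)=1$ for $\mu_w$-a.e.\ $x$. Thus
\begin{equation}\label{zero}
\int b(x)\{f(x,y)-1\}\,\dd Q=0\qquad(b\in L^1(\mu_w)).
\end{equation}
Since $D_q(w)<\infty$ and $tP_\nu\le P_w$, the function $\log f$ is $P_\nu$-integrable. Also $P_\theta\ll\mu_\theta\otimes q\ll Q$.

Let $w_u:=w+ut(\delta_\theta-\nu)$, $A_u:=\dd P_{w_u}/\dd Q$, and $B_u:=\dd\mu_{w_u}/\dd\mu_w$, so that $A_0=f$ and $B_0=1$. We have
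\[
D_q(w_u)=\int\Phi_u\,\dd Q,\qquad \Phi_u:=A_u\log\frac{A_u}{B_u}-A_u+B_u\ge0 .
\]
The function $\Phi_u$ is convex in $u$. It is integrable at $u=0$, and also at $u=1$ because $D_q(w_1)\le D_q(\rho)+tR(\theta,q)$. As $u\downarrow0$, the quotient $(\Phi_u-\Phi_0)/u$ decreases to
\[
t\Bigl(\frac{\dd P_\theta}{\dd Q}-\frac{\dd P_\nu}{\dd Q}\Bigr)\log f+(B_1-1)(1-f),
\]
which is $-\infty$ where $f=0<\dd P_\theta/\dd Q$. By monotone convergence and \eqref{almost}, this limit is integrable, with integral at least $-t\eta$. By \eqref{zero} we get $\int\log f\,\dd P_\theta\ge\int\log f\,\dd P_\nu-\eta$. Now \eqref{change} gives
\[
R(\theta,p_w)\le R(\theta,q)+L+\eta,\qquad L:=-\int\log f\,\dd P_\nu .
\]

It remains to bound $L$. Jensen's inequality and $tP_\nu\le P_w$ give $L\le\log\int f^{-1}\dd P_\nu\le\log(1/t)$. Next, put $s:=\dd\mu_\rho/\dd\mu_w\in[0,1]$ and $a:=\dd P_\rho/\dd(\mu_\rho\otimes q)$. Then $t\,\dd P_\nu/\dd Q=f-sa\ge0$. By \eqref{zero} and Lemma 2,
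\[
tL=\int\{(sa-f)\log f+(1-s)(f-1)\}\,\dd Q\le\frac12\int s\,\psi(a)\,\dd Q=\frac12D_q(\rho).
\]
This proves the lemma. \qed

\head{Lemma 4.} Let $q$ be admissible. There is a Borel set $\X^q$, with $\mu_\theta(\X^q)=1$ for all $\theta\in\Theta^q$, that has the following property. If $\limsup_nR(\theta,q_n)\le R(\theta,q)$ for every $\theta$, then
\[
\int_{\X^q}\|q_n(\cdot\,;x)-q(\cdot\,;x)\|\,\dd\lambda(x)\to0 .
\]
If $\Theta^q=\Theta$, then $\lambda(\X^q)=1$.

\head{Proof.} Admissibility implies $\Theta^q\neq\emptyset$. The measures $P_\theta$ $(\theta\in\Theta^q)$ are dominated by $Q:=\lambda\otimes q$, and hence by $P_\tau$ for some discrete prior $\tau$ on $\Theta^q$. Put
\[
S:=\{\dd P_\tau/\dd Q>0\},\qquad z(x):=q(S_x;x),\qquad\X^q:=\{z>0\},
\]
where $S_x$ is the section of $S$ at $x$. Then $\mu_\tau$ is equivalent to the restriction of $\lambda$ to $\X^q$. This gives $\mu_\theta(\X^q)=1$ on $\Theta^q$, and also the last assertion.

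Conditioning $q(\cdot\,;x)$ on $S_x$ for $x\in\X^q$ changes the risk at $\theta\in\Theta^q$ by $\int\log z\,\dd\mu_\theta\le0$. By admissibility, $z=1$ $\lambda$-a.e.\ on $\X^q$. So the restriction of $Q$ to $\X^q\times\Y$ is absolutely continuous with respect to $P_\tau$.

Let $f_n$ be the $Q$-density of the absolutely continuous part of $\lambda\otimes q_n$. For $\theta\in\Theta^q$ and large $n$, \eqref{change} gives
\[
R\Bigl(\theta,\frac{q+q_n}2\Bigr)=\frac{R(\theta,q)+R(\theta,q_n)}2-\gamma_n(\theta),\quad
\gamma_n(\theta):=\int\log\frac{1+f_n}{2\sqrt{f_n}}\,\dd P_\theta\ge0 .
\]
Suppose that $\gamma_n(\theta)$ stays away from $0$ along a subsequence. By Lemma 1, a limit point of $(q+q_n)/2$ along that subsequence is at least as good as $q$ everywhere and strictly better at $\theta$. This is impossible, so $\gamma_n(\theta)\to0$.

Thus $f_n\to1$ in $P_\theta$-probability for each $\theta\in\Theta^q$, hence in $P_\tau$-probability, and hence in $Q$-measure on $\X^q\times\Y$. The integral in the lemma equals $2\int_{\X^q\times\Y}(1-f_n)_+\,\dd Q$, which tends to $0$. \qed

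\head{Theorem 1.} Let $q$ be any predictive distribution.
\begin{itemize}
\item[1)] For every prior $\pi$, $0<t\le1$, and $\ep>0$, there is a discrete prior $\nu$ such that $w=(1-t)\pi+t\nu$ is dominating and, with $0\cdot\infty=0$,
\[
R(\theta,p_w)\le R(\theta,q)+\min\Bigl\{\log\frac1t,\ \frac{1-t}{2t}D_q(\pi)\Bigr\}+\ep\qquad(\theta\in\Theta).
\]
In particular, some discrete dominating prior $\nu$ satisfies $R(\theta,p_\nu)\le R(\theta,q)+\ep$ for all $\theta$.
\item[2)] There are an admissible $q^*$ with $R(\cdot,q^*)\le R(\cdot,q)$ and discrete dominating priors $\pi_n$ such that $\|p_{\pi_n}(\cdot\,;x)-q^*(\cdot\,;x)\|\to0$ for $\lambda$-a.e.\ $x$ and
\[
R(\theta,p_{\pi_n})\le R(\theta,q^*)+\frac1n,\qquad R(\theta,p_{\pi_n})\to R(\theta,q^*)\qquad(\theta\in\Theta).
\]
If $q$ is admissible and its risk is everywhere finite, we can take $q^*=q$.
\end{itemize}

\noindent Proof. 1) If $\Theta^q=\emptyset$, take $\nu=\sigma$. Otherwise, for $0<\eta<1/2$, put
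\[
\tilde q:=(1-2\eta)q+\eta p_\pi+\eta p_\sigma,\qquad\rho:=(1-t)\pi+t\eta\sigma,\qquad t':=t(1-\eta).
\]
By \eqref{mono}, $D_{\tilde q}(\pi)$ and $D_{\tilde q}(\sigma)$ are at most $-\log\eta$. So $D_{\tilde q}(\rho)$ is finite, and
\begin{equation}\label{rho}
D_{\tilde q}(\rho)\le(1-t)\{D_q(\pi)-\log(1-2\eta)\}-t\eta\log\eta .
\end{equation}

Ekeland's principle states the following. Let $F$ be a lower semicontinuous function from a complete metric space $(E,d)$ to $[0,\infty]$, not identically infinite, and let $\kappa>0$. Then there is $e\in E$ with $F(e)<\infty$ and $F(e')\ge F(e)-\kappa\, d(e,e')$ for all $e'\in E$.

Let $E$ be the set of discrete priors on $\Theta^q$, which is a closed subset of $\ell^1(\Theta^q)$. The function $F(e):=D_{\tilde q}(\rho+t'e)$ is lower semicontinuous, because both arguments of the divergence are continuous in $e$ in total variation. It is finite at point masses by subadditivity. Let $\nu'$ be the point given by the principle with $\kappa=t'\eta/2$, and put
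\begin{equation}\label{nu}
\nu:=\eta\sigma+(1-\eta)\nu',\qquad w:=\rho+t'\nu'=(1-t)\pi+t\nu .
\end{equation}
The prior $w$ is dominating. Since $\|\delta_\theta-\nu'\|\le2$, condition \eqref{almost} holds for $(\tilde q,t',\nu')$ and every $\theta\in\Theta^q$. Lemma 3 and \eqref{mono} give
\[
R(\theta,p_w)\le R(\theta,q)-\log(1-2\eta)+\min\Bigl\{\log\frac1{t'},\ \frac{D_{\tilde q}(\rho)}{2t'}\Bigr\}+\eta .
\]
For $\theta\notin\Theta^q$ this is trivial. By \eqref{rho}, a small enough $\eta$ gives the assertion.

\vspace{0.3cm}\noindent
2) Take $q^*$ from Lemma 1, with $q^*=q$ if $q$ is admissible. Apply 1) to $q^*$ with $t=1$ and $\ep=1/n$ to obtain $\pi_n$. By Lemma 4, after passing to a subsequence, $p_{\pi_n}(\cdot\,;x)\to q^*(\cdot\,;x)$ in total variation for $\lambda$-a.e.\ $x\in\X^{q^*}$.

The prior $\nu'$ in \eqref{nu} is carried by $\Theta^{q^*}$, so $p_{\pi_n}=p_\sigma$ $\lambda$-a.e.\ outside $\X^{q^*}$. Redefine $q^*$ to be $p_\sigma$ there. Its finite risk values do not change, and by admissibility neither do the infinite ones. Convergence now holds $\lambda$-a.e., and the risks converge by the upper bound and Lemma 1. If $\Theta^{q^*}=\Theta$, the redefinition affects only a null set. \qed

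\vspace{0.4cm}
If a dominating prior $\hat\pi$ minimizes $D_q$, Lemma 3 with $t=1$ and $\eta=0$ gives $R(\cdot,p_{\hat\pi})\le R(\cdot,q)$. Thus the second part of Theorem 1 of Komaki (2011) extends as well.

\section{\normalsize Latent information priors and nearly minimax prediction}

A noncompact model may have no latent information prior, and one that exists can usually be computed only approximately. We therefore state the minimax theorem for arbitrary priors, in terms of the deficit $C-I(\pi)$.

\head{Theorem 2.}
\begin{itemize}
\item[1)] We have $V=C$, and finitely supported priors suffice in the definition of $C$. An admissible minimax predictive distribution exists.
\end{itemize}
Suppose further that $C<\infty$.
\begin{itemize}
\item[2)] For every prior $\pi$, $0<t\le1$, and $\ep>0$, there is a discrete prior $\nu$ such that $w=(1-t)\pi+t\nu$ is dominating and
\begin{equation}\label{main}
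\sup_\theta R(\theta,p_w)\le C+\min\Bigl\{\log\frac1t,\ \frac{1-t}{2t}\bigl(C-I(\pi)\bigr)\Bigr\}+\ep .
\end{equation}
\item[3)] Let $q^*$ be any admissible minimax predictive distribution, and let $\rho_n$ be any priors with $I(\rho_n)\to C$. There are dominating priors $\pi_n$ such that $\|\pi_n-\rho_n\|\to0$, $I(\pi_n)\to C$, and
\[
\sup_\theta R(\theta,p_{\pi_n})\to C,\qquad\int\|p_{\pi_n}(\cdot\,;x)-q^*(\cdot\,;x)\|\,\dd\lambda(x)\to0 .
\]
In particular, $\pi_n$ can be made to converge in total variation to any given latent information prior.
\item[4)] If $\hat\pi$ is a latent information prior, every minimax predictive distribution equals $p_{\hat\pi}$ $\mu_{\hat\pi}$-a.e. If $\hat\pi$ is also dominating, $p_{\hat\pi}$ is the unique minimax predictive distribution.
\end{itemize}

\noindent Proof. 1) Let $C_0\le C\le V$ be the supremum of $I$ over finitely supported priors. By Lemma 1, it suffices to find $q$ with $\sup_\theta R(\theta,q)\le C_0$, and we may assume $C_0<\infty$.

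Let $c>C_0$ and let $F\subset\Theta$ be finite and nonempty. The average $q_0$ of the kernels $p_{\delta_\theta}$ $(\theta\in F)$ has finite risk on $F$. So the convex set
\[
A:=\{v\in\mathbb{R}^F\mid\mbox{some $q$ has $R(\theta,q)\le v_\theta$ for all }\theta\in F\}
\]
is nonempty. Suppose that it misses $(-\infty,c)^F$. A separating hyperplane gives a prior $\pi$ on $F$ with $\sum_\theta\pi(\theta)v_\theta\ge c$ on $A$. But $(1-\eta)p_\pi+\eta q_0$ has finite risk on $F$, and by \eqref{mono} its Bayes risk is at most $C_0-\log(1-\eta)$. This is a contradiction for small $\eta$.

Hence the compact sets $\{q\mid R(\theta,q)\le c\}$ $(\theta\in\Theta,\ c>C_0)$ have the finite intersection property. Any common point is the required $q$.

\vspace{0.3cm}\noindent
2) For a minimax $q$, \eqref{dec} gives
\begin{equation}\label{gap}
D_q(\pi)\le C-I(\pi).
\end{equation}
Apply Theorem 1 to $q$.

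\vspace{0.3cm}\noindent
3) Put $t_n:=\min\{1,\ (C-I(\rho_n))^{1/2}+1/n\}$. Apply Theorem 1 to $q^*$, $\rho_n$, $t_n$, and $\ep=1/n$, and call the resulting mixture $\pi_n$. Then $\|\pi_n-\rho_n\|\le2t_n\to0$, and $I(\pi_n)\ge(1-t_n)I(\rho_n)$ by concavity. By \eqref{gap}, $R(\theta,p_{\pi_n})\le R(\theta,q^*)+o(1)$ uniformly in $\theta$. So the maximum risks tend to $C$, and Lemma 4 gives the convergence to $q^*$.

\vspace{0.3cm}\noindent
4) By \eqref{gap}, $D_q(\hat\pi)=0$ for every minimax $q$, and such a $q$ exists by 1). \qed

\vspace{0.4cm}
Three finite models show that no term of \eqref{main} can be improved. Since \eqref{main} follows from Theorem 1, the same is true there. Fix $0<t<1$ in the first two examples.

\head{Example 1.} The term $\log(1/t)$ cannot be replaced by a smaller number. Let $\X$ be a single point and let $\Theta$ consist of the point masses on $\Y=\{1,\dots,k\}$. Then $C=\log k$. Let $\pi$ be concentrated on one parameter value. Any prior $w\ge(1-t)\pi$ gives some other value mass at most $t/(k-1)$, so
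\[
\sup_\theta R(\theta,p_w)\ge C+\log(1/t)+\log(1-1/k).
\]
Let $k\to\infty$. In the same model, the uniform prior on $k-1$ values has deficit $\log\{k/(k-1)\}$ and infinite maximum risk. So a modification of the prior is really needed. \qed

\head{Example 2.} The coefficient $(1-t)/(2t)$ cannot be lowered. Let $\X=\{0,1\}$, $\Y=\{-1,1\}^2$, and $\Theta=\{\theta_+,\theta_-,\theta_0\}$. Given $\theta$ and $x$, the two coordinates of $y$ are independent. Under $\theta_\pm$ we have $x=1$, and their means are $(v,\pm b)$. Under $\theta_0$ we have $x=1$ with probability $\kappa$, and their means are $(-u,0)$ if $x=1$ and $(0,0)$ if $x=0$.

Let $d(z)=z^2/2+O(z^4)$ be the divergence of a sign with mean $z$ from a fair sign. Fix $0<\kappa<\min\{1,(1-t)^2/(2t)^2\}$. For small $v>0$, we can define $u,b\in(0,1)$ by
\[
u=\frac{(1-t)v}{2t\kappa},\qquad d(b)=\kappa d(u)-d(v).
\]
The uniform predictive distribution has constant risk $\kappa d(u)$. It is Bayes for the prior with weights proportional to $(\kappa u,\kappa u,2v)$, so $C=\kappa d(u)$. The uniform prior $\pi$ on $\{\theta_+,\theta_-\}$ has $I(\pi)=d(b)$, and so its deficit is $d(v)$.

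Let $w\ge(1-t)\pi$ be a prior. Since $w(\theta_0)\le t$, the mean $m$ of $y_1$ under $p_w(\cdot\,;1)$ satisfies
\[
m\ge\frac{(1-t)v-t\kappa u}{1-t+t\kappa}=\frac{(1-t)v}{2(1-t+t\kappa)} .
\]
Retaining only the loss on $y_1$ at $x=1$ and using $\log(1+my_1)\le my_1$, we get
\[
R(\theta_0,p_w)-C\ge\kappa um\ge\frac{(1-t)^2v^2}{4t(1-t+t\kappa)} .
\]
The right side divided by $d(v)$ tends to $(1-t)/(2t)$ as $v\to0$ and then $\kappa\to0$. \qed

\head{Example 3.} We cannot take $\ep=0$. Let $\X=\{0,1\}$ and $\Y=\{0,1,2\}$. Under $\theta_j$ $(j=0,1)$, let $x=0$ and let $y$ be uniform on $\{j,2\}$. Under $\theta_2$, let $y=2$ and let $x=0$ with probability $1/4$. The rule with $q(\cdot\,;0)=(1/4,1/4,1/2)$ and $q(\cdot\,;1)=\delta_2$ has maximum risk $(\log2)/2$. This equals $I(\hat\pi)$ for the uniform prior $\hat\pi$ on $\{\theta_0,\theta_1\}$. So every minimax rule has $q(2;0)=1/2$. A dominating prior $w$ must charge $\theta_2$, and then $p_w(2;0)>1/2$. \qed

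\section{\normalsize Compact models and undominated models}

We now drop Assumption 1. The spaces $\X$ and $\Y$ are Polish, and a model is called compact if it is compact for weak convergence.

We use the minimax theorem of Fan (1953) in the following form. Let $K$ be a compact convex set and $G$ a convex set. If $F:K\times G\to\mathbb{R}$ is continuous and affine in its first argument and convex in its second, then $\inf_G\max_KF=\max_K\inf_GF$. For standard facts on Borel sets and Baire category we refer to Kechris (1995).

We begin with what compactness does give. Part 2) below is akin to a theorem of Mauldin, Preiss, and von Weizs\"acker (1983), who obtain consistent estimators for continuous orthogonality preserving kernels on $\sigma$-compact parameter spaces. The separation of compact convex sets by continuous tests in its proof is known; see Larsson, Ramdas, and Ruf (2026).

\head{Theorem 3.} Let $\Theta$ be compact.
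\begin{itemize}
\item[1)] Suppose that some $q_0$ is weakly continuous in $x$ and has a finite continuous risk function. Then $V=C$, and a latent information prior exists.
\item[2)] If $C=0$, then some predictive distribution has risk $0$ at every $\theta$.
\end{itemize}

\noindent Proof. 1) For a bounded continuous $g$ on $\X\times\Y$, put $z_g(x):=\int e^{g(x,y)}q_0(\dd y;x)$ and $q_g:=e^gq_0/z_g$. The function $\log z_g$ is bounded and continuous. By \eqref{change},
\[
F(\pi,g):=\int R(\theta,q_g)\,\dd\pi=\int R(\theta,q_0)\,\dd\pi-\int(g-\log z_g)\,\dd P_\pi .
\]
This is continuous and affine in $\pi$ and convex in $g$. Jensen's inequality and \eqref{dv} give $\sup_g\int(g-\log z_g)\,\dd P_\pi\ge D_{q_0}(\pi)$. Together with \eqref{dec}, this shows that $\inf_gF(\pi,g)=I(\pi)$. The set of priors is compact, so Fan's theorem gives $V\le\max_\pi I(\pi)$.

\vspace{0.3cm}\noindent
2) We first reduce to $\X=\{0,1\}^\N$. Embed $\X$ in the torus $(\mathbb{R}/\mathbb{Z})^\N$, let $U$ be an independent uniform point of the torus, and replace $x$ by the binary digits of $(x+U,U)$. Almost surely no coordinate is dyadic, so the new model is a continuous image of the old one. The function $I$ is unchanged. A rule of zero risk in the new model gives one in the old model by averaging over $U$.

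Fix a continuous $h:\Y\to[0,1]$. Let $f_\theta(x)$ and $f_\pi(x)$ be the conditional means of $h(y)$ under $P_\theta$ and $P_\pi$. Fix rational numbers $a<b$. Let $T_j^-$ be the set of pairs $(\xi,\theta)$ such that $\xi$ is a measure with $0\le\xi\le\mu_\theta$ and
\[
\xi(B)\int_{B\times\Y}(h-a)\,\dd P_\theta\le0
\]
for every cylinder $B$ of length at least $j$. Define $T_k^+$ in the same way, with $k$ for $j$, with $b$ for $a$, and with the displayed inequality reversed. These sets are compact because cylinders are clopen. By martingale convergence, $f_\theta\le a$ $\xi$-a.e.\ for $(\xi,\theta)\in T_j^-$, and $f_\theta\ge b$ $\xi$-a.e.\ for $(\xi,\theta)\in T_k^+$.

Let $K_j^\pm$ be the compact convex set of measures $\int\xi\,\dd m(\xi,\theta)$, where $m$ is a probability measure on $T_j^\pm$. Take $\xi^-\in K_j^-$ and $\xi^+\in K_k^+$, and let $\pi$ be the average of the $\theta$-marginals of their two mixing measures. Since $I(\pi)=0$, we have $f_\theta=f_\pi$ $\mu_\theta$-a.e.\ for $\pi$-a.e.\ $\theta$. So $\xi^-$ is carried by $\{f_\pi\le a\}$ and $\xi^+$ by $\{f_\pi\ge b\}$, and they are mutually singular.

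By Fan's theorem there are continuous $\phi_n:\X\to[0,1]$ such that
\[
\int(1-\phi_n)\,\dd\xi^-+\int\phi_n\,\dd\xi^+\le2^{-n}\qquad(\xi^-\in K_j^-,\ \xi^+\in K_k^+).
\]
The Borel set $S_{jk}:=\{\phi_n\to1\}$ carries every member of $K_j^-$ and is null for every member of $K_k^+$. Put $S(a,b):=\bigcup_j\bigcap_kS_{jk}$.

Given $\theta$, let $M_n$ be the conditional mean of $h(y)$ given the first $n$ digits of $x$. The restriction of $\mu_\theta$ to $\{M_n\le a\mbox{ for all }n\ge j\}$ lies in $K_j^-$, and its restriction to $\{M_n\ge b\mbox{ for all }n\ge k\}$ lies in $K_k^+$. Hence, up to $\mu_\theta$-null sets,
\[
\{f_\theta<a\}\subset S(a,b)\subset\{f_\theta\le b\}.
\]
So the Borel function $f^h(x):=\inf\{b\mid x\in S(a,b)\mbox{ for some }a<b\}$ equals $f_\theta$ $\mu_\theta$-a.e.\ for every $\theta$.

Finally, let $h$ range over a countable family that separates probability measures on $\Y$. The injective continuous map $P\mapsto(\int h\,\dd P)_h$ has a Borel range and a Borel inverse. Let $q(\cdot\,;x)$ be the inverse image of $(f^h(x))_h$ when this point is in the range, and a fixed distribution otherwise. Then $P_\theta=\mu_\theta\otimes q$ for every $\theta$. \qed

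\vspace{0.4cm}
For finite $\X$ and $\Y$, the uniform $q_0$ satisfies the condition in 1). Thus Theorems 2 and 3 contain the minimax theorem of Komaki (2011).

The counterexamples use the following form of Blackwell's (1980) construction. Let $S$ be a countable discrete set, and let $[s]\subset S^\N$ be the set of sequences that begin with the word $s$.

\head{Lemma 5.}
\begin{itemize}
\item[1)] Let $O\subset(S^\N)^N$ be dense and open, and let $W$ be a finite set of words of equal length. There are words $u^1,\dots,u^N$ of equal positive length such that $[w^1u^1]\times\dots\times[w^Nu^N]\subset O$ for all $w^1,\dots,w^N\in W$.
\item[2)] Let $G\subset S^\N$ be comeager, $s$ a word, $j\in S$, and $0<\eta<1$. There is a random sequence $x$, almost surely in $G\cap[s]$, such that $\Pr(x_m\neq j)\le\eta$ for every $m$ greater than the length of $s$, and $\Pr(x_m\neq j)\to0$.
\end{itemize}

\noindent Proof. 1) Go through the finitely many tuples $(w^1,\dots,w^N)$. At each one, extend the words $u^i$ so that the inclusion holds for it. Further extension preserves the earlier inclusions.

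2) Take decreasing dense open sets $O_k$ with $\bigcap_kO_k\subset G$. Start with $s$ and append blocks. Before step $k$, finitely many words of equal length are possible. Let $u_k$ be given by 1) for these words and $O_k$, with $N=1$. Independently of the past, append $u_k$ with probability $\eta/k$, and otherwise append the word $j\cdots j$ of the same length. By the Borel-Cantelli lemma the first choice is almost surely made infinitely often, and then $x\in\bigcap_kO_k$. \qed

\head{Theorem 4.}
\begin{itemize}
\item[1)] The pairs $(C,V)$ that occur for compact models are exactly $(0,0)$ and the pairs with $0<C\le V\le\infty$. Those with $V<\infty$ occur with finite $\Y$, and those with $V\le\log2$ occur with $\Y=\{0,1\}$.
\item[2)] There is a compact model with $\Y=\{0,1\}$ that satisfies the condition in part 1) of Theorem 3 and has no minimax predictive distribution.
\item[3)] There is a weakly continuous family $\{Q_\theta\}$ of distributions on $\N^\N$, with a Polish parameter space, that has the following property. For all $N,M\ge1$, the model $P_\theta=Q_\theta^N\otimes Q_\theta^M$, with $N$ past and $M$ future observations, has $C=0$ and $V=\infty$.
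\end{itemize}

\noindent Proof. 1) No other pair occurs, by $C\le V$ and Theorem 3. A model with one element gives $(0,0)$. The point masses on $\Y=[0,1]$, with no data, give $(\infty,\infty)$. So let $0<c\le v\le\infty$ with $c<\infty$.

Choose a strictly positive probability vector $p$ of entropy $v$ on a countable discrete set $\Y$. We take $\Y$ finite if $v<\infty$, and of size two if $v\le\log2$. Let $S=\Y\cup\{*\}$ be the one-point compactification of $\Y$ and put $\X:=S^\N$. Fix $0<\eta<1$ and put $\eta_j:=\eta/(1-\log p(j))$. For $n\in\{1,2,\dots,\infty\}$, let $\Theta_n$ be the set of distributions under which $y$ has distribution $p$, $y$ is independent of $(x_m)_{m<n}$, and
\[
\Pr(x_m\neq*)\le\eta\quad(m<n),\qquad\Pr(x_m\neq j\mid y=j)\le\eta_j\quad(m\ge n,\ j\in\Y).
\]
Let $\Theta$ be the union of all $\Theta_n$. It is tight, and each $\Theta_n$ is closed. A limit of members of $\Theta_{n_i}$ with $n_i\to\infty$ lies in $\Theta_\infty$. Hence $\Theta$ is compact.

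We first bound $C$. Let $q_m(\cdot\,;x)$ be $p$ if $x_m=*$, and $(1-\eta)\delta_{x_m}+\eta p$ otherwise. On $\Theta_\infty$ its risk is at most $-\eta\log\eta$. On $\Theta_n$ with $n\le m$ its risk is at most
\begin{align*}
\mathrm{E}\{-\log q_m(y;x)\}&\le-\log(1-\eta)-\sum_jp(j)\eta_j\log(\eta p(j))\\
&\le-\log(1-\eta)-\eta\log\eta+\eta=:\gamma .
\end{align*}
So, for each $\theta$, $R(\theta,q_m)\le\gamma$ for all large $m$.

Given a prior $\pi$ and $0<\beta<1$, choose $m_0,m_1,\dots$ with $\pi\{\theta\mid R(\theta,q_{m_i})>\gamma\}\le\beta^{i+1}$. Let $J(\theta)$ be the first $i$ with $R(\theta,q_{m_i})\le\gamma$. Then $\int J\,\dd\pi\le\beta/(1-\beta)$. By \eqref{mono}, the mixture $\sum_i(1-\beta)\beta^iq_{m_i}$ has risk at most $\gamma-\log(1-\beta)-J(\theta)\log\beta$. Integrating and letting $\beta\to0$ gives $I(\pi)\le\gamma$. We choose $\eta$ so that $\gamma\le c$.

Next we show $V=v$. The constant rule $p$ has risk at most $v$. For the lower bound, give $S$ the discrete topology, which does not change the Borel sets of $\X$. Take any $q$, a nonempty finite set $F\subset\Y$, and $0<\beta<1$. The Borel functions $q(j;\cdot)$ $(j\in F)$ have continuous restrictions to some dense $G_\delta$ set $G$. Call a word $s$ good if each of them oscillates by at most $\beta$ on $G\cap[s]$. All sufficiently long prefixes of a point of $G$ are good.

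Apply part 2) of Lemma 5 with the empty word, the symbol $*$, and the bound $\eta$. Choose $n$ so that the prefix $s$ of length $n-1$ of the resulting sequence is good with probability at least $1-\beta$. Draw $y$ from $p$, independently of $s$. Given $(s,y)$, draw $x$ by the same lemma with the word $s$, the symbol $y$, and the bound $\eta_y$. The distribution $\theta$ of $(x,y)$ lies in $\Theta_n$.

Since $x_m\to y$ in probability, $y$ is almost surely a function of $x$. Thus $R(\theta,q)=\mathrm{E}\{-\log q(y;x)\}$. For a good $s$, there are numbers $a_j$ with $q(j;\cdot)\le a_j$ on $G\cap[s]$ and $\sum_{j\in F}a_j\le1+\beta|F|$. The loss is nonnegative, so the log-sum inequality gives
\[
R(\theta,q)\ge(1-\beta)\Bigl\{-\sum_{j\in F}p(j)\log p(j)+p(F)\log\frac{p(F)}{1+\beta|F|}\Bigr\}.
\]
Letting $\beta\to0$ and then $F\uparrow\Y$, we get $\sup_\theta R(\theta,q)\ge v$.

We now have $C\le c$ and $V=v$. Add an isolated point $x_0$ to $\X$. Add to $\Theta$ finitely many distributions with $x=x_0$ whose $y$-marginals form a symmetric channel of capacity $c$; this is possible because $c\le v\le\log|\Y|$. The data reveal which of the two submodels is true. So each of $C$ and $V$ is the larger of its values on the two submodels, and $(C,V)=(c,v)$.

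\vspace{0.3cm}\noindent
2) Let $\X=\{0,1\}^\N$. Let $\Theta$ consist of all $\mu\otimes\delta_j$ with $j\in\{0,1\}$ and
\[
\mu(x_m\neq j)\le\frac14+\frac1m\qquad(m=1,2,\dots).
\]
This model is compact, and the uniform $q_0$ has constant risk. Let $H<\log2$ be the entropy of $(1/4,3/4)$. The rule that gives probability $3/4$ to $y=x_m$ has risk at most $H+(\log3)/m$. Let $\bar\jmath$ be the constant sequence with value $j$, and put
\[
\mu_0:=\tfrac34\delta_{\bar0}+\tfrac14\delta_{\bar1},\qquad\mu_1:=\tfrac14\delta_{\bar0}+\tfrac34\delta_{\bar1}.
\]
The uniform prior $\hat\pi$ on $\mu_0\otimes\delta_0$ and $\mu_1\otimes\delta_1$ has $I(\hat\pi)=H$. So $V=C=H$.

Suppose that $q$ is minimax. By \eqref{dec}, its risk is exactly $H$ at both support points of $\hat\pi$. The Borel sets $\{x\mid q(j;x)\le1/2\}$ $(j=0,1)$ cover $\X$. So one of them, by symmetry the one with $j=0$, is comeager in a cylinder $[s]$ of some length $n\ge1$. Lemma 5 gives a distribution $\xi$ carried by this set with $\xi(x_m\neq0)\le1/4$ for $m>n$. Then $\{\xi/n+(1-1/n)\mu_0\}\otimes\delta_0$ belongs to $\Theta$. The risk of $q$ there is at least $(\log2)/n+(1-1/n)H>H$, a contradiction.

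\vspace{0.3cm}\noindent
3) A parameter is a sequence $\theta=(a,U_1,U_2,\dots)$. Here $a\in\{0,1\}^\N$, and each $U_k$ is a nonempty finite list of words over $\N$ of equal positive length. The parameter space is a countable product of countable discrete spaces. Let $e_k(\theta)\in\N$ encode $(a_1,\dots,a_k,U_1,\dots,U_{k-1})$ under a fixed injective coding.

Let $Q_\theta$ be the distribution of a concatenation of independent blocks. With probability $1/\log(k+2)$, block $k$ is a uniformly chosen entry of $U_k$. Otherwise it is the word $e_k(\theta)\cdots e_k(\theta)$ of the same length. The distribution of the first $k$ symbols depends on finitely many coordinates of $\theta$, so $\theta\mapsto Q_\theta$ is weakly continuous.

Decoding the $m$th symbol gives an estimator that converges to $\theta$ in $Q_\theta$-probability as $m\to\infty$. Under any prior, a subsequence converges almost surely, so $\theta$ is almost surely a function of one observation. Hence $C=0$. Two-point priors show that the $Q_\theta$ are pairwise singular.

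To prove $V=\infty$ we may assume $M=1$, because marginalization does not increase the divergence. Given $q$, put
\[
E:=\{(x,a)\mid D(Q_{(a,U_1,U_2,\dots)}\,\|\,q(\cdot\,;x))<\infty\mbox{ for some }U_1,U_2,\dots\}.
\]
This set is analytic and so has the Baire property. A probability measure dominates at most countably many pairwise singular probability measures. Thus the section of $E$ at each $x$ is countable, and hence meager. By the Kuratowski-Ulam theorem, there is an $a$ for which $E^a:=\{x\mid(x,a)\in E\}$ is meager. Take decreasing dense open sets $O_k\subset(\N^\N)^N$ whose intersection misses $E^a$.

For this $a$, define the lists recursively. Given $U_1,\dots,U_{k-1}$, let $W$ be the finite set of possible concatenations of the first $k-1$ blocks. Let $U_k=(u^1,\dots,u^N)$ be given by part 1) of Lemma 5 for $W$ and $O_k$.

Consider the event that block $k$ of observation $i$ equals $u^i$ for every $i\le N$. It implies $x\in O_k$ and has probability at least $\{N\log(k+2)\}^{-N}$. These events are independent, so almost surely infinitely many occur. Therefore $x\notin E^a$ almost surely, and
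\[
R(\theta,q)=\int D(Q_\theta\,\|\,q(\cdot\,;x))\,\dd Q_\theta^N(x)=\infty .
\]
This completes the proof. \qed

\section{\normalsize Discussions}

The extension anticipated by Komaki (2011) holds, and the condition it needs is domination of the distributions of the data. Under that condition neither compactness nor continuity is required. Compactness cannot take its place. By Theorem 4, compactness alone implies no relation between $C$ and $V$ other than $C\le V$ and their simultaneous vanishing. With the continuity condition of Theorem 3 it gives $V=C$, but a minimax rule may still fail to exist. Larsson, Ramdas, and Ruf (2026) suspected a similar nonattainment for undominated testing problems.

Inequality \eqref{main} justifies approximate maximization of the conditional mutual information. If a prior has deficit $\delta\in(0,1)$, take $t=\sqrt\delta$ and $\ep=\delta/2$. Moving a fraction $\sqrt\delta$ of its mass then gives a Bayesian predictive distribution with maximum risk at most $V+\sqrt\delta/2$. The proof does not provide a practical algorithm for finding the correction.

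Two limitations concern section 4. The counterexamples use the usual requirement that predictive distributions be Borel kernels, and weaker notions of measurability are not treated. Also, the sampling model in part 3) of Theorem 4 has a noncompact parameter space. We do not know whether $V=C$ can fail for an undominated model that is compact and also has independent identically distributed observations.

\vspace{0.5cm}
\begin{center}
References
\end{center}

{\small

\refset
Aitchison, J.~(1975). Goodness of prediction fit. {\it Biometrika}, {\bf 62}, 547--554.

\refset
Blackwell, D.~(1980). There are no Borel SPLIFs. {\it Annals of Probability}, {\bf 8}, 1189--1190.

\refset
Blackwell, D.~and Ramamoorthi, R.~V.~(1982). A Bayes but not classically sufficient statistic. {\it Annals of Statistics}, {\bf 10}, 1025--1026.

\refset
Bondaschi, M.~and Gastpar, M.~(2026). Batch universal prediction via conditional additive smoothing. arXiv:2610.41859.

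\refset
Brown, L.~D., George, E.~I., and Xu, X.~(2008). Admissible predictive density estimation. {\it Annals of Statistics}, {\bf 36}, 1156--1170.

\refset
Davisson, L.~and Leon-Garcia, A.~(1980). A source matching approach to finding minimax codes. {\it IEEE Transactions on Information Theory}, {\bf 26}, 166--174.

\refset
Dupuis, P.~and Ellis, R.~S.~(1997). {\it A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, New York.

\refset
Ekeland, I.~(1974). On the variational principle. {\it Journal of Mathematical Analysis and Applications}, {\bf 47}, 324--353.

\refset
Fan, K.~(1953). Minimax theorems. {\it Proceedings of the National Academy of Sciences}, {\bf 39}, 42--47.

\refset
Gallager, R.~(1979). Source coding with side information and universal coding. Technical Report LIDS-P-937, M.I.T.

\refset
Halmos, P.~R.~and Savage, L.~J.~(1949). Application of the Radon-Nikodym theorem to the theory of sufficient statistics. {\it Annals of Mathematical Statistics}, {\bf 20}, 225--241.

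\refset
Haussler, D.~(1997). A general minimax result for relative entropy. {\it IEEE Transactions on Information Theory}, {\bf 43}, 1276--1280.

\refset
Hodges, J.~L.~and Lehmann, E.~L.~(1952). The use of previous experience in reaching statistical decisions. {\it Annals of Mathematical Statistics}, {\bf 23}, 396--407.

\refset
Kechris, A.~S.~(1995). {\it Classical Descriptive Set Theory}. Springer, New York.

\refset
Komaki, F.~(2011). Bayesian predictive densities based on latent information priors. {\it Journal of Statistical Planning and Inference}, {\bf 141}, 3705--3715. arXiv:1009.5072.

\refset
Larsson, M., Ramdas, A., and Ruf, J.~(2026). A complete characterization of testable hypotheses. arXiv:2601.05217.

\refset
Le Cam, L.~(1955). An extension of Wald's theory of statistical decision functions. {\it Annals of Mathematical Statistics}, {\bf 26}, 69--81.

\refset
Mauldin, R.~D., Preiss, D., and von Weizs\"acker, H.~(1983). Orthogonal transition kernels. {\it Annals of Probability}, {\bf 11}, 970--988.

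\refset
Ryabko, D.~(2018). Finite-time optimality of Bayesian predictors. arXiv:1812.08292.

\refset
Wald, A.~(1950). {\it Statistical Decision Functions}. Wiley, New York.

}
\end{document}
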